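# Three-row Schur times Schubert via planar point–line graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a positive combinatorial rule for multiplying an arbitrary Schubert polynomial by a Schur polynomial whose shape has at most three rows. The coefficients count the outcomes of a chip game on a planar bipartite graph. We also obtain a closed formula for their generating function, a nonvanishing criterion, and a polynomial-time algorithm. This extends Yu's two-row theorem.

## 1. Introduction

Fix $1\le k<n$. For $u,w\in S_n$, let $c^w_{u,\lambda}$ be the coefficient of $\mathfrak S_w$ in $\mathfrak S_u s_\lambda$, where $s_\lambda$ is the Schur polynomial in the first $k$ variables. It vanishes unless $u\le_k w$ in the $k$-Bruhat order and $|\lambda|=\ell(w)-\ell(u)$. Finding a positive rule for these numbers is a long-standing problem.

**Previous results.** For arbitrary $u,w$, the following shapes have been treated.

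- Sottile [S] gave rules for rows, columns and hooks.
- Mészáros, Panova and Postnikov [MPP] treated a hook plus a box.
- Morse and Schilling [MS] treated shapes whose complement in the $k\times(n-k)$ rectangle has two rows or fewer than $n$ boxes.
- After bounds of Tao and Zheng [TZ], Yu [Y] solved the two-row case, using parallel classes of positroids.

Other rules restrict the permutations, for example [Ko, C, H]. Hodges and Yin [HY] proved that general Schubert coefficients are #P-hard, and that they lie in #P under unproved hardness hypotheses.

**What is new.** Theorem 1 solves the three-row case for all $u,w,k,n$. To my knowledge, neither a positive rule nor a polynomial-time algorithm was known in this case. Equivalently, we determine the skew Schubert function of Bergeron and Sottile [BS] in three variables,
$$F_{u,w}(z_1,z_2,z_3)=\sum_\lambda c^w_{u,\lambda}\,s_\lambda(z_1,z_2,z_3).$$
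Yu's formula describes its specialization $z_3=0$. Our rule is recursive, whereas Yu's is a product formula. General shapes with four or more rows remain open.

**Sources of ideas.** As in [Y], we work with positroid varieties. We use their bridge decompositions [A+, Ka]. Passing to point–line configurations in the plane is related to Lam's truncations [La] and to vector-relation configurations [AGPR, E+]. The chip moves are modelled on degenerations in the style of Vakil [V] and Coskun [C]. The use of Euler's formula recalls Kuperberg's non-elliptic webs [Ku].

## 2. The rule

### Diagrams and moves

A *point–line graph* is a finite simple bipartite graph $G=(V,E)$ whose two types of vertices are called *points* and *lines*. For $B\subseteq V$, let $G^B$ be obtained by joining a new vertex $\infty$ to every vertex of $B$. Call $(G,B)$ *circular* if $G^B$ is planar. Equivalently, $G$ can be drawn in a disc so that it meets the boundary circle exactly in $B$.

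Place $a(v)\ge0$ chips on each vertex $v$. Call $v$ *loaded* if $a(v)>0$ and *empty* otherwise. The result is a *diagram* if $(G,B)$ is circular, where $B$ is the set of loaded vertices.

For vertices $v,v'$ of the same type, $G/vv'$ is obtained by identifying them, adding their chips, and replacing double edges by single edges. A *square* is a 4-cycle in which each pair of opposite vertices has exactly two common neighbours.

Each move below replaces a diagram by zero, one or two outputs.

- **(M0)** If some empty vertex has degree at most 1, discard the diagram.
- **(M1)** Delete an empty vertex of degree 2.
- **(M2)** Given a square with points $p,q$ and lines $l,m$, output $G/pq$ and $G/lm$.
- **(M3)** Given two loaded lines, remove a chip from each. Add a new point, with one chip, adjacent to both.
- **(M4)** Given a loaded point $p$ and a loaded line $l$ that are not adjacent, remove a chip from $l$ to obtain $H$. Output $H$ with a chip removed from $p$, and $H$ with the edge $pl$ added.
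- **(M5)** Take two loaded points $p,q$ with at most one common neighbour. If they have none, first add an empty line adjacent to both. Move a chip from $p$ to the common neighbour to obtain $H$. Output $H$ with a chip removed from $q$, and $H/pq$.

A move is *legal* if all its outputs are diagrams. The following diagrams are *terminal*.

| Terminal diagram | Weight |
|---|---|
| no vertices | $(0,0)$ |
| one point, with $a\ge1$ chips | $(a-1,0)$ |
| one line, with $b\ge1$ chips | $(0,b-2)$ |
| one edge, with $a\ge1$ chips on the point and $b\ge1$ on the line | $(a-1,b-1)$ |

A *reduction tree* of $G$ is a rooted tree of diagrams with root $G$. The children of each nonterminal node are the outputs of one legal move, chosen arbitrarily.

### The diagram of $u\le_k w$

A *bounded affine permutation* is a bijection $f:\mathbb Z\to\mathbb Z$ with
$$f(a+n)=f(a)+n,\qquad a\le f(a)\le a+n,\qquad \sum_{a=1}^n(f(a)-a)=kn.$$
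Its length $\ell(f)$ counts inversions up to translation by $n$. For $u\le_k w$, define $f_{u,w}(w(i))$ to be $u(i)+n$ if $i\le k$ and $u(i)$ if $i>k$.

An integer $a$ is a *loop* if $f(a)=a$, a *coloop* if $f(a)=a+n$, and *active* otherwise. A *bridge* is a pair $i<j$ of consecutive active integers with $f(i)<f(j)$. By periodicity, a bridge exists whenever some integer is active. Since $f$ permutes the active integers, a bridge satisfies
$$j\le f(i)<f(j)\le i+n. \tag{1}$$

Exchange the values at $i$ and $j$, periodically, to obtain $f'$. By (1), $f'$ is bounded. Its loops are those of $f$, together with the translates of $j$ if $f(i)=j$. Moreover $\ell(f')=\ell(f)+1$: we perform an adjacent transposition of active integers, and $f(c)\notin[f(i),f(j)]$ for $i<c<j$.

We define $G_f$ recursively. Its chips lie on points and are labelled by the nonloops of $f$ modulo $n$. If no integer is active, take $k$ isolated points with one chip each. Otherwise choose a bridge, start from $G_{f'}$, and let $p$ be the point holding chip $i$.

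- **(a)** If $f(i)=j$, put a new chip $j$ on $p$.
- **(b)** Otherwise let $q$ hold chip $j$. If $p=q$, abort. If $p,q$ have no common neighbour, add a line adjacent to both. Attach a new point $r$ to their common neighbour $l$, and move chip $j$ to $r$.

After either step, delete empty vertices of degree 2, one at a time, until none remains. Abort if an empty vertex of degree at most 1 appears.

Lemma 7 shows that this produces a diagram. Put $G_{u,w}=G_{f_{u,w}}$, for any sequence of choices. It has $O(n^2)$ vertices.

### The main theorem

Let $x_1x_2x_3=1$, and put $z_i=x_i^{-1}$ and $D(x_i)=\prod_{j\ne i}(x_i-x_j)$. For a point–line graph with chips, define
$$\langle G\rangle=\sum_{\xi:V\to\{x_1,x_2,x_3\}}\ \prod_{\text{points }p}\frac{\xi_p^{-a(p)}}{D(\xi_p)}\ \prod_{\text{lines }l}\frac{\xi_l^{a(l)}}{D(\xi_l)}\ \prod_{pl\in E}(\xi_l-\xi_p). \tag{2}$$

**Theorem 1.** Let $u\le_k w$. If the construction aborts, then $F_{u,w}(z_1,z_2,z_3)=0$. Otherwise let $G=G_{u,w}$.

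**(A) Positive rule.** Reduction trees of $G$ exist, and each has depth $O(n^2)$. Let $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ have sum $\ell(w)-\ell(u)$. In every reduction tree,
$$c^w_{u,\lambda}=\#\{\text{terminal leaves of weight }(\lambda_1-\lambda_2,\ \lambda_2-\lambda_3)\}.$$

**(B) Closed formula.** When $z_1z_2z_3=1$, we have $F_{u,w}(z_1,z_2,z_3)=\langle G\rangle$. By homogeneity, this determines $F_{u,w}(z_1,z_2,z_3)$.

**(C) Nonvanishing.** We have $F_{u,w}(z_1,z_2,z_3)\ne0$ if and only if every set $S$ of empty vertices meets at least $2|S|$ edges.

**(D) Complexity.** All $c^w_{u,\lambda}$ with at most three rows can be computed in time polynomial in $n$.

**Corollary 2.** There is a positive rule for $c^w_{u,\lambda}$ whenever repeatedly deleting a row of length $n-k$ or a column of length $k$ turns $\lambda$ into a shape with at most three rows or at most three columns. This includes every $\lambda$ when $\min(k,n-k)\le4$. It also includes every $\lambda$ whose complement has at most three rows.

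*Proof.* Conjugating $u,w$ by the longest permutation exchanges $k$ with $n-k$ and transposes $\lambda$. This handles three columns. In $H^*(\mathrm{Gr}(k,n))$ we have $s_{(n-k,\mu)}=h_{n-k}s_\mu$ and $s_{\mu+(1^k)}=e_ks_\mu$. Apply Sottile's positive rules [S] to the factors $h_{n-k}$ and $e_k$, and Theorem 1 to the remaining factor. ∎

Leung and Li [LL, Theorem 1.2] showed that a three-point genus-zero Gromov–Witten invariant of $\mathrm{Fl}(n)$ with one Grassmannian class equals a classical coefficient with the same Grassmannian class. The rule therefore also computes these invariants for the same shapes.

**Example 1.** Take Yu's example $k=2$, $u=316542$, $w=645231$. Write $(a_1,\dots,a_r;b)$ for a line with $b$ chips, adjacent to points with $a_1,\dots,a_r$ chips. The construction gives $(2,2,2;0)$. Omitting discarded outputs, (M5) gives
$$(2,2,2;0)\to(1,1,2;1)+(3,2;1),\qquad (1,1,2;1)\to(2,1;2),$$
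$$(3,2;1)\to(2,1;2)+(4;2),\qquad (2,1;2)\to(2;3).$$
The terminal weights are $(3,1),(1,2),(1,2)$. Thus $F_{u,w}=s_{41}+2s_{32}$, as in [Y].

**Example 2.** Take $k=3$, $u=214365$, $w=456123$. The diagram is a hexagon with a pendant point on each of its three lines, and every point has one chip. The terminal weights $(0,3),(1,1),(1,1),(0,0)$ give $F_{u,w}=s_{33}+2s_{321}+s_{222}$.

## 3. A legal move always exists

By Euler's formula, a simple planar bipartite graph with no 4-cycle and at least four vertices satisfies
$$\sum_v(3-\deg v)\ge6. \tag{3}$$
In particular, every nonempty simple planar bipartite graph with no 4-cycle has a vertex of degree at most 2.

When vertices are merged, we keep the letter $B$ for the image of $B$.

**Lemma 3.** Let $(G,B)$ be circular, with $G$ nonempty. Suppose every vertex outside $B$ has degree at least 3.

1. If $G$ has a 4-cycle, it has a square $p,l,q,m$ such that $(G/pq,B)$ and $(G/lm,B)$ are circular.
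2. If $G$ has no 4-cycle, it has a line of degree at most 2 or a point of degree at most 1.

*Proof.* (1) Fix a drawing in the disc. Call a 4-cycle *hollow* if no vertex lies strictly inside it. It suffices to find a hollow square, since either diagonal can then be drawn and contracted in $G^B$.

In a plane drawing of $K_{2,3}$, one vertex lies inside the cycle formed by the other four. So if every 4-cycle is hollow, every 4-cycle is a square.

Otherwise choose a non-hollow 4-cycle $C$ with the fewest inner vertices. These lie outside $B$, so they have degree at least 3. Let $H$ consist of $C$ and everything inside it. Any other 4-cycle of $H$ uses an inner vertex, and so is hollow by minimality.

No inner vertex has two neighbours on $C$. Such a vertex would cut the inside of $C$ into two hollow 4-cycles, and would therefore have degree 2.

Next, $H$ has a 4-cycle $Q\ne C$. Suppose not. Then some inner vertex has at most two inner neighbours, and hence has a neighbour on $C$. Removing an edge of $C$ from $H$ gives a graph with no 4-cycle and $\sum(3-\deg v)\le4+2-1$. This contradicts (3).

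Suppose two opposite vertices of $Q$ have a third common neighbour $t$. If $t\notin H$, both lie on $C$, and an inner vertex on $Q$ is adjacent to both. If $t\in H$, then $H$ contains a $K_{2,3}$. Its non-hollow 4-cycle must be $C$, so again an inner vertex has two neighbours on $C$. Both cases are impossible, so $Q$ is a hollow square.

(2) Suppose not. Then every vertex of degree less than 3 is a point of degree 2 in $B$. Take a mirror copy of the drawing, with points and lines interchanged. Join each point of degree 2 to its mirror image. The result is planar and bipartite, with minimum degree at least 3. It has no 4-cycle, because a new 4-cycle would require two adjacent points of $G$. This contradicts (3). ∎

**Proposition 4.** Every nonterminal diagram has a legal move. Every output of a move has a smaller value of
$$\Phi=6\cdot\#\{\text{chips on points}\}+4\cdot\#\{\text{chips on lines}\}+|V|.$$

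*Proof.* The statement about $\Phi$ follows by inspecting the moves.

Let $B$ be the set of loaded vertices. Moves (M0) and (M1) are legal whenever they apply. By Lemma 3(1), we may therefore assume that all empty vertices have degree at least 3 and that there is no 4-cycle.

If $|V|\le2$, the diagram consists of two isolated loaded vertices, and one of (M3)–(M5) is legal. So let $|V|\ge3$. Then $|B|\ge3$. This is clear if $|V|=3$. If $|V|\ge4$ and $|B|\le2$, then (3) forces $B$ to consist of two isolated vertices. The remaining graph would have minimum degree at least 3, which is impossible.

Consider two vertices of $B$ that are consecutive on the circle. Using the arc between them, we can join them by an edge, or insert a new boundary vertex adjacent to both. We can also merge them and attach a new boundary leaf. Hence one of (M3)–(M5) is legal unless the following holds:

> Every consecutive pair is either an adjacent point and line, or two points with a common neighbour.

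Assume this, and apply Lemma 3(2).

Suppose a line $l$ has degree at most 2. Then $l\in B$. Its predecessor and successor on the circle are distinct points $p,q$, and these are exactly its neighbours. Apply (M5) to $p,q$. The first output has the same graph and no new loaded vertex. To draw the second, delete $l$, merge the now consecutive $p,q$, and restore $l$ as a boundary leaf. So the move is legal.

Suppose a point $p$ has degree at most 1. Then $p\in B$, and its predecessor and successor cannot both be adjacent to it. So one of them is a point $q$ sharing a neighbour $l$ with $p$. In $G^B$, the only neighbours of $p$ are $\infty$ and $l$, so an edge $\infty l$ can be drawn alongside this path. Thus $(G,B\cup\{l\})$ is circular. The outputs of (M5) for $p,q$ have underlying graphs $G$ and $G-p$, with loaded vertices in $B\cup\{l\}$. So this move is legal. ∎

## 4. The moves preserve $\langle G\rangle$

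For $r,s\ge0$, let $\chi_{r,s}=s_{(r+s,s)}(z_1,z_2,z_3)$, and put $\chi_{0,-1}=0$. Since $h_s(x)=s_{(s,s)}(z)$, the Pieri rule gives
$$\chi_{r,s}=h_r(z)h_s(x)-h_{r-1}(z)h_{s-1}(x),$$
where $h_j=0$ for $j<0$.

**Proposition 5.** For every move, $\langle G\rangle$ is the sum of the values of the outputs. A terminal diagram of weight $(r,s)$ has value $\chi_{r,s}$.

*Proof.* Write $\int_t g=\sum_i g(x_i)/D(x_i)$, and abbreviate $\xi_v$ to $v$. Then (2) applies one such sum for each vertex. Lagrange interpolation gives, for $a,b\ge0$,
$$\int_t t^b=h_{b-2}(x),\qquad \int_t t^{-a}=h_{a-1}(z). \tag{4}$$
These formulas give the terminal values. For example, $\int_p\int_l p^{-a}l^b(l-p)=\chi_{a-1,b-1}$.

By (4), polynomials of degree at most 1 integrate to 0, and monic quadratics integrate to 1. This handles (M0), (M1), and the insertion of an empty line in (M5).

Moves (M3) and (M4) are the identities
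$$lm=\int_p\frac{(l-p)(m-p)}p,\qquad \frac lp=1+\frac{l-p}p.$$

Let $[p=q]$ denote the indicator of equality. A factor $[p=q]D(p)$ merges the sums over $p$ and $q$ into one. Move (M2) therefore follows from the identity
$$(l-p)(l-q)(m-p)(m-q)=[p=q]D(p)(l-p)(m-p)+[l=m]D(l)(l-p)(l-q)$$
for $p,q,l,m\in\{x_1,x_2,x_3\}$. Both sides vanish if $\{p,q\}$ meets $\{l,m\}$. Otherwise $p=q$ or $l=m$. If exactly one equality holds, the identity is the definition of $D$. If both hold, it follows from $D(p)+D(l)=(l-p)^2$.

Move (M5) follows from
$$\frac{(l-p)(l-q)}{pq}=l(l-p)(l-q)+[p=q]D(p)\frac{l(l-p)}p.$$
Both sides vanish if $l\in\{p,q\}$. If $p,q,l$ are distinct, use $pql=1$. If $p=q\ne l$, use $D(p)=(p-l)(p-\frac1{pl})$. ∎

## 5. Realizations in the projective plane

Let $P_G$ be the product of one copy of $\mathbb P^2$ for each point of $G$ and one dual plane for each line. Thus $y\in P_G$ assigns to each vertex a subspace of $\mathbb C^3$ of dimension 1 or 2.

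Let $Y_G\subseteq P_G$ be the scheme defined by $y(p)\subset y(l)$ for all edges $pl$. Its points are *realizations*. Let $U_G\subseteq Y_G$ be the open subscheme where $y$ is injective. Write $\pi_B$ for the projection to the factors indexed by $B$, and put $\delta(G)=2|V|-|E|$.

The next proposition will show that degenerate realizations contribute nothing to (2). We use the convention $\dim\varnothing=-\infty$.

**Proposition 6.** Let $(G,B)$ be circular.

1. We have $\dim\pi_B(Y_G)\le\delta(G)$.
2. Suppose $G$ has no 4-cycle and $U_G\ne\varnothing$. Then $U_G$ is smooth and irreducible of dimension $\delta(G)$, and $\dim\pi_B(Y_G\setminus U_G)<\delta(G)$.

*Proof.* Induct on $|V|$. The case $V=\varnothing$ is trivial.

*Suppose $G$ has a 4-cycle.* Only (1) needs proof. If some $v\notin B$ has degree at most 2, then $\pi_B(Y_G)\subseteq\pi_B(Y_{G-v})$ and $\delta(G-v)\le\delta(G)$, so induction applies.

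Otherwise take the square from Lemma 3(1). Two distinct points lie on only one line, so $Y_G=Y_{G/pq}\cup Y_{G/lm}$ as sets. Each merger removes one vertex and two edges, and hence preserves $\delta$. Induction applies again.

*Suppose $G$ has no 4-cycle.* Choose a vertex $v$ of degree $d\le2$ and put $G'=G-v$. Then $\delta(G)=\delta(G')+2-d$. If $v\notin B$, let $B'=B$. If $v\in B$, obtain $B'$ from $B$ by replacing $v$ with its neighbours. The pair $(G',B')$ is circular; in the second case, contract the edge $\infty v$.

If $d=2$, let $Y^=\subseteq Y_G$ be the locus where the two neighbours $v_1,v_2$ of $v$ have the same image. If $d<2$, let $Y^==\varnothing$. We claim that
$$\dim\pi_B(Y^=)<\delta(G). \tag{5}$$
For $d=2$ we have $Y^==Y_{G/v_1v_2}$. Since $v$ is the only common neighbour, $\delta(G/v_1v_2)=\delta(G)-1$. The pair $(G/v_1v_2,B)$ is circular. To see this, contract $v_1v$ and $vv_2$ in $G^B$. Then restore $v$ as a leaf if $v\notin B$, or by subdividing the former edge $\infty v$ if $v\in B$. Induction gives (5).

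Forgetting $v$ defines a map $\rho:Y_G\setminus Y^=\to Y_{G'}$. It is a $\mathbb P^{2-d}$-bundle over an open subscheme. For every constructible $W\subseteq Y_{G'}$,
$$\dim\pi_B(\rho^{-1}W)\le\dim\pi_{B'}(W)+2-d. \tag{6}$$
This is clear if $v\notin B$. If $v\in B$, it holds because $B'$ contains all neighbours of $v$. Taking $W=Y_{G'}$ and using (5) proves (1).

If $U_G\ne\varnothing$, then $U_{G'}\ne\varnothing$. By induction, $\rho^{-1}(U_{G'})$ is smooth and irreducible of dimension $\delta(G)$. It contains $U_G$ as a dense open subscheme. The complement $Y_G\setminus U_G$ is the union of
$$Y^=,\qquad \rho^{-1}(Y_{G'}\setminus U_{G'}),\qquad \rho^{-1}(U_{G'})\setminus U_G.$$
Their images under $\pi_B$ have dimension less than $\delta(G)$, by (5), by (6) and induction, and by irreducibility, respectively. ∎

Call a diagram *regular* if it has no 4-cycle, it has an injective realization, and its chips lie on points and carry distinct labels from $[n]$.

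**Lemma 7.** Every graph occurring in the construction of $G_f$, including the intermediate ones, is a regular diagram.

*Proof.* No 4-cycle is created: a new line joins points with no common neighbour, and a new point is a leaf. In particular, the line $l$ in step (b) is unique. Also, each coloop of $f$ lies alone on an isolated point, since it is a coloop of $f'$ different from $i,j$ modulo $n$.

We prove two further properties by induction.

*(i) The graph can be drawn inside a disc with boundary marks $1,\dots,n$ in cyclic order, with noncrossing legs joining each chip to its mark.* Contracting the circle to $\infty$ then shows that the graph is a diagram.

Marks strictly between $i$ and $j$ are loops or coloops. Their legs and isolated points, if any, can be shrunk towards the circle and ignored. In step (a), draw the new leg along the arc from $j$ to $i$ and then along leg $i$. In step (b), if $l$ is new, draw the path $p,l,q$ along leg $i$, the arc, and leg $j$.

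If $l$ is old, the arc, the two legs and the path $p,l,q$ bound a region. Any vertices inside it are empty, and so have degree at least 3 in $G_{f'}$. If there were any, then together with $p,l,q$ they would span a graph with $\sum(3-\deg v)\le2+1+2$. This contradicts (3).

In both cases the region is vacant. We place $r$ there and redirect leg $j$ to it. Deleting empty vertices preserves (i).

*(ii) There is an injective realization $y$ in which any three collinear points have a common neighbour.*

Initially, take points in general position. Step (a) changes nothing. In step (b), let $y(l)$ be the line through $y(p)$ and $y(q)$. By (ii) and the absence of 4-cycles, the old points on $y(l)$ are exactly the neighbours of $l$. If $l$ is new, $y(l)$ thus contains only two old points. It therefore differs from every old line, since these have degree at least 3.

Choose $y(r)$ general on $y(l)$. It is collinear with two old points only if both lie on $y(l)$, so (ii) persists. Deleting a point, or a line of degree 2, also preserves (ii). ∎

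## 6. Proof of (A) and (B)

Let $M$ be the space of $3\times n$ matrices $A$, with columns $A_1,\dots,A_n$. We show that $F_{u,w}$ and $\langle G_{u,w}\rangle$ are the equivariant class of the same cycle in $M$.

For a morphism $\phi:W\to M$ from an irreducible variety, let $\phi_*[W]$ be the closure of the image, multiplied by the degree of $\phi$ onto it. It is zero if the dimension drops. This operation is birationally invariant and compatible with composition.

The diagonal torus $T\subset GL_3$ acts on $\mathbb C^3$ with weights $x_1,x_2,x_3$. A $T$-stable cycle $Z$ has a class in $A_T^*(M)=\mathbb Z[x_1,x_2,x_3]$; see [EG]. Let $\operatorname{cl}(Z)$ be this class modulo $x_1x_2x_3=1$.

### The cycle of a diagram

Let $G$ be regular, with $N$ chips and loaded set $B$. Define a rank $N$ subbundle $\mathcal E\subseteq P_G\times M$ by requiring $A_c\in y(p)$ if chip $c$ lies on $p$, and $A_c=0$ if there is no chip $c$. The projection $\phi:\mathcal E\to M$ is proper. Put $Z_G=\phi_*[\mathcal E|_{U_G}]$.

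**Lemma 8.** We have $\operatorname{cl}(Z_G)=\langle G\rangle$.

*Proof.* The scheme $\mathcal E|_{Y_G}$ is the zero scheme in $\mathcal E$ of an equivariant section of
$$\mathcal N=\bigoplus_{pl\in E}\operatorname{Hom}\bigl(y(p),\mathbb C^3/y(l)\bigr).$$
Its localized top Chern class [F, §14.1] has dimension $\delta(G)+N$. By Proposition 6, this class restricts to the fundamental class on $\mathcal E|_{U_G}$. So it differs from the class of the closure of $\mathcal E|_{U_G}$ by a class supported over $Y_G\setminus U_G$.

The fibre of $\mathcal E$ depends only on $\pi_B(y)$. By Proposition 6, the closed set $\phi(\mathcal E|_{Y_G\setminus U_G})$ has dimension less than $\delta(G)+N$. Hence the difference pushes forward to zero. Writing $e$ for the equivariant Euler class, we get
$$\operatorname{cl}(Z_G)=\int_{P_G}e(\mathcal N)\,e(M/\mathcal E).$$

Now apply torus localization. At a fixed point, let $\xi_p$ be the weight of $y(p)$, and let $\xi_l$ be the weight of $\mathbb C^3/y(l)$. The tangent weights at a vertex $v$ have product $D(\xi_v)$. An edge contributes $\xi_l-\xi_p$. A column contributes $x_1x_2x_3/\xi_p$ if its chip lies on $p$, and $x_1x_2x_3$ if it has no chip. This gives (2). ∎

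### The cycle of a positroid

We use the following results of Knutson, Lam and Speyer [KLS, §§3 and 5, especially Theorem 5.9]. For a $k\times n$ matrix $X$ of rank $k$, with columns indexed periodically,
$$f_X(a)=\min\{b\ge a:X_a\in\operatorname{span}(X_{a+1},\dots,X_b)\}$$
is a bounded affine permutation. For each $f$, the row spans with $f_X=f$ form an irreducible variety $\Pi_f^\circ\subseteq\mathrm{Gr}(k,n)$ of dimension $k(n-k)-\ell(f)$. Let $\Pi_f$ be its closure. For $u\le_k w$, the Richardson variety of $u,w$ projects birationally onto $\Pi_{f_{u,w}}$. By the projection formula, $c^w_{u,\lambda}=\int_{\Pi_{f_{u,w}}}s_\lambda$.

Let $Z_f$ be the pushforward to $M$ of
$$\{(\Lambda,A):\Lambda\in\Pi_f,\ \text{all rows of }A\text{ lie in }\Lambda\}.$$
The universal quotient bundle $\mathcal Q$ has $c_j(\mathcal Q)=h_j$. So for $f=f_{u,w}$, the Cauchy identity gives
$$\operatorname{cl}(Z_f)=\int_{\Pi_f}e(\mathbb C^3\otimes\mathcal Q)=\int_{\Pi_f}\prod_{r=1}^3\sum_jh_jx_r^{\,n-k-j}=F_{u,w}(z_1,z_2,z_3). \tag{7}$$

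Fix a bridge $(i,j)$ of $f$. Let $g_t$ add $t$ times column $i$ to column $j$. The next lemma is the known bridge parametrization [A+, Ka]. We include a proof in our conventions.

**Lemma 9.** The map $(t,\Lambda)\mapsto\Lambda g_t$ is birational from $\mathbb C^*\times\Pi_{f'}^\circ$ to $\Pi_f^\circ$.

*Proof.* Let $f_X=f'$ and $X'=Xg_t$ with $t\ne0$. In both matrices, each column strictly between $i$ and $j$ is zero or lies outside the span of the other columns. So $f_{X'}=f$ at these positions, and these columns can be ignored below.

If $a$ is not congruent to an element of $[i,j]$, then spans of intervals of columns starting at $a$ or $a+1$ are unchanged. Hence $f_{X'}(a)=f'(a)=f(a)$.

Put $b=f'(j)=f(i)$ and $S=\operatorname{span}(X_{j+1},\dots,X_b)$. Then $X_j\in S$, while $X_i\notin S$ because $f'(i)>b$. It follows that, for $j\le c\le b$,
$$X_i\in\operatorname{span}(X_j+tX_i,X_{j+1},\dots,X_c)\iff X_j\in\operatorname{span}(X_{j+1},\dots,X_c).$$
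The right side first holds at $c=b$, so $f_{X'}(i)=f(i)$. The sum condition on bounded affine permutations now gives $f_{X'}=f$.

If $\Lambda_1g_{t_1}=\Lambda_2g_{t_2}$, then $\Lambda_1g_{t_1-t_2}\in\Pi_{f'}^\circ$, which forces $t_1=t_2$. So the map is an injective morphism between irreducible complex varieties of equal dimension. It is therefore birational. ∎

For a cycle $Z$ in $M$, let $\Sigma Z$ be the pushforward of $\mathbb C\times Z$ under $(t,A)\mapsto Ag_t$. Lifting Lemma 9 to $(t,\Lambda,A)\mapsto(\Lambda g_t,Ag_t)$ gives
$$Z_f=\Sigma Z_{f'}. \tag{8}$$

**Proposition 10.** If the construction of $G_f$ aborts, then $Z_f=0$. Otherwise $Z_f=Z_{G_f}$.

*Proof.* If no integer is active, both cycles are the linear space where the loop columns vanish, with multiplicity one. For the inductive step, use (8). An earlier abort gives $Z_f=\Sigma0=0$, so assume $Z_{f'}=Z_{G_{f'}}$. All diagrams below are regular by Lemma 7.

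If $v$ is empty of degree 2, then $U_G\to U_{G-v}$ is an open immersion. So inserting or deleting $v$ does not change the cycle. If $v$ is empty of degree at most 1, then $y(v)$ can vary while $A$ stays fixed, so $Z_G=0$.

It remains to show that steps (a) and (b) implement $\Sigma$.

In step (a), the zero column $A_j$ becomes $tA_i$, a general vector of $y(p)$. So $(t,y,A)\mapsto(y,Ag_t)$ is birational onto the new bundle.

In step (b), if $p=q$, the support of $Z_{G_{f'}}$ is stable under all $g_t$. Hence $\Sigma Z_{G_{f'}}=0$. Otherwise insert $l$ if necessary, and send $(t,y,A)$ to $(y^+,Ag_t)$, where $y^+$ extends $y$ by $y^+(r)=\mathbb C(A_j+tA_i)$. We have $y(l)=y(p)\oplus y(q)$. So when $A_i\ne0$, each vector of $y(l)$ is uniquely $A_j+tA_i$ with $A_j\in y(q)$. This map is therefore also birational onto the new bundle. ∎

Equation (7), Proposition 10 and Lemma 8 prove (B), together with the assertion about aborting.

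By Proposition 4, reduction trees exist and have depth at most $\Phi(G_{u,w})=O(n^2)$. By (B) and Proposition 5,
$$\sum_\lambda c^w_{u,\lambda}\,\chi_{\lambda_1-\lambda_2,\lambda_2-\lambda_3}=\sum_{\text{terminal leaves}}\chi_{\text{weight}}.$$
The $\chi_{r,s}$ with $r,s\ge0$ are the irreducible characters of $SL_3$, so they are linearly independent. A partition with at most three rows is determined by its size and its two differences. Comparing coefficients proves (A). ∎

## 7. Proof of (C) and (D)

Let $B$ be the set of loaded vertices of $G=G_{u,w}$.

**Proof of (C).** Suppose a set $S$ of empty vertices meets fewer than $2|S|$ edges. Expand the product over edges in (2). In every monomial, some variable indexed by $S$ has exponent at most 1. So $\langle G\rangle=0$ by (4).

Conversely, assume the condition. Give each vertex two slots, and allow an edge to be matched to a slot at either endpoint. By Hall's theorem, some matching covers all slots at empty vertices. Repeatedly removing a vertex of degree at most 2 gives a matching that covers all edges. The Mendelsohn–Dulmage theorem [MD] says that subsets of opposite sides of a bipartite graph, each covered by a matching, are covered by a single matching. So one matching has both properties.

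Let $H_v$ be the hyperplane classes on $P_G$. The product $\prod_{pl\in E}(H_p+H_l)$ has nonnegative coefficients. Our matching gives it a monomial with exponent 2 at each empty vertex and exponent at most 2 elsewhere. Its pushforward under $\pi_B$ is therefore a nonzero class of dimension $\delta(G)$, supported on $\pi_B(Y_G)$.

By Proposition 6, $\pi_B$ is then generically finite on $U_G$. For general $(y,A)\in\mathcal E|_{U_G}$, the matrix $A$ determines $\pi_B(y)$. Hence $Z_G\ne0$. Finally, $F_{u,w}(1,1,1)$ is the degree of the effective conical cycle $Z_G$, so it is positive. ∎

**Proof of (D).** We can construct $G$ and test the matching condition in (C) in polynomial time. If the construction aborts or the test fails, all the coefficients are zero.

Otherwise, let $S_r$ be the set of vertices at distance at least $r$ from $B$. For $r\ge1$, these vertices are empty, and every edge meeting $S_r$ has both ends in $S_{r-1}$. By (C) and (3),
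$$2|S_r|\le\tfrac32|S_{r-1}|.$$
Thus the planar graph $G^B$ is connected and has radius $O(\log n)$.

A planar graph of radius $R$ has a tree decomposition of width $O(R)$, computable in polynomial time [Ep]. The sum (2) has three states per vertex, and each factor involves one vertex or one edge. Dynamic programming on the decomposition therefore evaluates it with $3^{O(\log n)}n^{O(1)}=n^{O(1)}$ ring operations.

To clear denominators, first multiply each vertex factor by $\Delta=\prod_{i<j}(x_i-x_j)$. All intermediate results are then Laurent polynomials in two variables, with degrees and coefficient bit lengths polynomial in $n$. Dividing the final result by $\Delta^{|V|-1}$ gives $\Delta\langle G\rangle$. By the Weyl character formula, each $c^w_{u,\lambda}$ is, up to sign, one coefficient of this Laurent polynomial. ∎
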